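# The $HHV$ couplings in the heavy-quark limit from light-cone sum rules: one-loop corrections to all twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Published light-cone sum rules (LCSRs) for the couplings $g_{HHV}$ of heavy mesons to light vector mesons include radiative corrections only at twist two. We calculate the $O(\alpha_s)$ corrections at every twist, at leading power in $1/m_Q$, for the terms fixed by the decay constants $f_V^\parallel$ and $f_V^\perp$. The result is a closed formula, exact in the vector meson mass. It follows from conformal symmetry and the Dirac equation on a three-sphere, and it reproduces the known one-loop two-point function through the Ward identity. The new terms cancel the scale dependence of the corresponding higher-twist terms of the finite-mass sum rule. They also give a next-to-leading-order sum rule for the effective coupling $\beta$ that needs no extrapolation in $m_Q$. We find $\beta=0.86$ at the centre of a standard Borel window of heavy quark effective theory (HQET), and $0.64$–$1.30$ at its corners. The new terms supply about 9% of the central value.

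## 1 Introduction

The couplings $g_{HHV}$, with $H=D_{(s)},B_{(s)}$, govern vector meson exchange between heavy mesons. They also fix the residue of the $H\to V$ form factor $A_0$ at its lowest pole. For $m_Q\to\infty$ and massless light quarks they reduce to one constant $\beta$ of heavy meson chiral perturbation theory (HM$\chi$PT) [1].

The first LCSRs were derived at leading order (LO), in QCD [2] and in HQET [3]. Jiang and Jin [4] added the next-to-leading-order (NLO) correction for the asymptotic twist-two distribution amplitude (DA). They kept higher powers of $\delta_V=m_V/m_Q$ at LO, up to $\delta_V^4$. Extrapolating from charm and bottom with lattice decay constants, they found $\beta=0.44\pm0.07$. Wang [5] treated the $H^*H^*V$ couplings, also with NLO accuracy at twist two only, and extrapolated to $\beta=0.73\pm0.14$. Vector meson dominance (VMD) gives $\beta\simeq0.9$ [6], and a dispersive analysis finds $\rho$ couplings close to the VMD values [7]. For the pion couplings, the NLO twist-three term is known [8].

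Ref. [4] leaves two tasks open. One is the NLO calculation at higher twist, which it identifies as necessary for removing the residual scale dependence and as a possible explanation of its small couplings. The other is a sum rule for $\beta$ formulated directly in HQET. The tasks are related. The Borel parameter scales with $m_Q$, so every power of $\delta_V$ survives in the heavy-quark limit.

We use conformal symmetry to treat all these powers together. Fixing total-derivative terms of an operator product expansion (OPE) from three-point functions is an old idea [9], which Braun, Ji and Manashov applied to kinematic power corrections in QCD [10]. Such corrections have been studied for DAs in [11] and for Wilson-line operators in [12]. The description of Wilson lines as static charges in radial quantization is also known [13]. The new results are as follows.

- We obtain the one-loop three-point functions of the heavy-light correlator with the light vector and tensor currents, eq. (4.6).
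- We derive from them the $O(\alpha_s)$ contributions of these two currents at all twists and for arbitrary Borel parameters, eq. (5.7). The continuum term is also summed in closed form, eq. (5.13).
- We supply the corresponding leading-power terms missing from the sum rule of [4], eq. (5.15), and evaluate $\beta$ directly.

Non-asymptotic DA parameters are kept at LO, as in [4,5]. We do not calculate higher-twist terms of order $\alpha_s/m_Q$ or $\alpha_s m_s$.

Sections 2 and 3 fix the conventions and the dispersion relation. Section 4 contains the one-loop calculation, and section 5 gives the sum rules and their checks. Numerical results are in section 6, and we conclude in section 7. Appendix A derives the normalization constants.

## 2 The effective Lagrangian and the static coupling

We normalize the coupling through the matrix element of the effective Lagrangian, as in [4]:

$$
\langle V(p,\varepsilon^*)H_2(p+q)|\mathcal L_{\rm eff}|H_1(q)\rangle=g_{H_1H_2V}\,(q\cdot\varepsilon^*).\tag{2.1}
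$$

The light quarks $q_1,q_2$ are massless and of different flavour, as for $\rho^\pm$. The static coupling and the HM$\chi$PT parameter are

$$
\hat g=\lim_{m_Q\to\infty}g_{HHV},\qquad \beta=\frac{\hat g}{\sqrt2\,g_V},\qquad g_V=5.8 .\tag{2.2}
$$

Throughout, $\bar u=1-u$, $m_Q$ is the $\overline{\rm MS}$ mass, and

$$
\lambda=\frac{\alpha_sC_F}{\pi},\qquad L=\ln\frac{\mu^2t^2e^{2\gamma_E}}{4},\qquad \zeta=\frac{m_V^2t^2}{4},\tag{2.3}
$$

where $t$ is a Euclidean time. Terms of order $\lambda^2$ are dropped.

## 3 Double dispersion relation in HQET

The starting point is

$$
\Pi=i\int d^4x\,e^{iq\cdot x}\langle V(p,\varepsilon^*)|T\{j_5^\dagger(x)j_5(0)\}|0\rangle,\qquad j_5=m_Q\bar Qi\gamma_5q .\tag{3.1}
$$

At leading power, $j_5=m_{\rm pole}\,C\,\bar h_vi\gamma_5q$ and $f_H\sqrt{m_H}=C\hat f$, with [14]

$$
C^2=1-\lambda d,\qquad m_{\rm pole}=m_Q(1+\lambda d),\qquad d=1+\tfrac34\ln\frac{\mu^2}{m_Q^2}.\tag{3.2}
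$$

The static propagator is a straight Wilson line $[x,0]$. We continue to $x=-itv$ and define

$$
\begin{aligned}
\langle V|\bar q_1(x)\not\!x\,[x,0]q_2(0)|0\rangle&=f_V^\parallel m_V(\varepsilon^*\!\cdot x)\int_0^1du\,e^{iup\cdot x}\,\Phi_\parallel(u,\zeta),\\
\langle V|\bar q_1(x)[x,0]q_2(0)|0\rangle&=-\tfrac i2f_V^\perp m_V^2(\varepsilon^*\!\cdot x)\int_0^1du\,e^{iup\cdot x}\,\Phi_\perp(u,\zeta).
\end{aligned}\tag{3.3}
$$

We call these two operators $\mathcal O_\parallel$ and $\mathcal O_\perp$. At LO and $\zeta=0$, the functions $\Phi_\parallel$ and $\Phi_\perp$ are the DAs $\phi^\parallel_{2;V}$ and $\psi^\parallel_{3;V}$. Their $\zeta^k$ terms have twist $2k+2$ and $2k+3$, respectively.

Let $\omega_1,\omega_2$ be the residual energies in the channels $p+q$ and $q$. Using $i\gamma_5\frac{1+\not v}2i\gamma_5=\frac{\not v-1}2$, we obtain

$$
\begin{aligned}
\Pi&=(q\cdot\varepsilon^*)\frac{m_{\rm pole}C^2}{4}\int_0^\infty dt_1dt_2\,e^{\omega_1t_1+\omega_2t_2}\,G(u,t),\\
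G(u,t)&=\frac{2f_V^\parallel m_V}{t}\,\Phi_\parallel+f_V^\perp m_V^2\,\Phi_\perp ,
\end{aligned}\tag{3.4}
$$

with $t_1=ut$ and $t_2=\bar ut$. Thus $G$ is the double Borel transform. Equal Borel parameters correspond to $u=1/2$, and $\tau\equiv1/t=M^2/(2m_Q)$ in the notation of [4].

The ground state contributes $\hat g\hat f^2e^{-\bar\Lambda t}$ to $G$. The factor $C^2$, which contains all logarithms of $m_Q$, cancels against the one in $f_H^2$ to all orders.

We keep the triangular duality region of [4], namely $\omega\equiv(\omega_1+\omega_2)/2<\omega_0$. If $\rho(\omega)$ is the inverse Laplace transform of $G(\frac12,t)$, the sum rule is

$$
\hat g\hat f^2e^{-\bar\Lambda t}=S_3\equiv G(\tfrac12,t)-\int_{\omega_0}^\infty d\omega\,e^{-\omega t}\rho(\omega).\tag{3.5}
$$

We also need the known two-point sum rule [15,16]:

$$
\begin{aligned}
\hat f^2e^{-\bar\Lambda t}=S_2\equiv{}&\frac3{\pi^2}\int_0^{\omega_0}d\omega\,\omega^2e^{-\omega t}\Big[1+\lambda\Big(\frac{17}4+\frac{\pi^2}3-\frac32\ln\frac{2\omega}\mu\Big)\Big]\\
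&-\langle\bar qq\rangle\Big[1+\frac32\lambda-\frac{m_0^2t^2}{16}\Big].
\end{aligned}\tag{3.6}
$$

## 4 The correlation function at NLO

### 4.1 Reduction to three-point functions

The running of the coupling first enters at $O(\alpha_s^2)$. At our accuracy, the OPE of $\mathcal O_{\parallel,\perp}$ can therefore be organized into conformal families [10,17]. A family consists of a primary operator and all its total derivatives. Two-point functions between different families vanish.

We calculate the complete contributions of the families of

$$
j_\mu=\bar q_1\gamma_\mu q_2,\qquad T_{\mu\nu}=\bar q_1\sigma_{\mu\nu}q_2 .
$$

Their scaling dimensions are $3$ and $3+\lambda/2$. Their matrix elements are fixed by $f_V^\parallel$, $f_V^\perp$ and $m_V$. At LO they generate the asymptotic DAs together with their meson mass corrections. Until eq. (5.11), $\Phi_{\parallel,\perp}$ denote these contributions only.

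Chirality, parity and $\partial\cdot j=0$ restrict the Euclidean OPE to the form

$$
\begin{aligned}
\mathcal O_\parallel&\supset\int_0^1du\,\Phi_\parallel\big(u,\tfrac14t^2\partial^2\big)\,x^\mu j_\mu(ux),\\
\mathcal O_\perp&\supset{\rm const}\int_0^1du\,\Phi_\perp\big(u,\tfrac14t^2\partial^2\big)\,x^\mu\partial^\nu T_{\mu\nu}(ux).
\end{aligned}\tag{4.1}
$$

In the meson matrix element $\partial^2\to m_V^2$. If we correlate $\mathcal O_\parallel$ with $j^\dagger(z)$ and $\mathcal O_\perp$ with $T^\dagger(z)$, all other families drop out. These two correlators therefore determine (4.1).

### 4.2 The Dirac equation on the three-sphere

In Euclidean space, put $x^2=t^2$ and

$$
a=(z-x)^2,\qquad b=z^2,\qquad \sigma=\frac12\ln\frac ba,\qquad \cos\vartheta=\frac{a+b-t^2}{2\sqrt{ab}} .\tag{4.2}
$$

Here $\vartheta$ is the angle that the Wilson line subtends at $z$. In these bispherical coordinates the flat metric is

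$$
ds^2=\frac{ab}{t^2}\big(d\sigma^2+d\vartheta^2+\sin^2\vartheta\,d\mathbf n^2\big),\qquad \mathbf n\in S^2 .
$$

A Weyl transformation leads to $\mathbb R\times S^3$, with time $\sigma$ and a static colour source at $\vartheta=\pi$. The heavy-light currents sit at $\sigma=\mp\infty$. They create and annihilate the lowest spin-$\frac12$ doublet of a definite parity. The correlators we need are thus proportional to spin-summed expectation values of the vector and tensor currents in this doublet.

At one loop the problem is abelian, with colour factor $C_F$. In Coulomb gauge the perturbation has three parts.

1. The self-energy of the source is a constant. It affects only the overall normalization.
2. The interaction of the light field with itself, including transverse gluons, is $SO(4)$ invariant.
3. The light field feels the Coulomb potential $U$ of the source.

The second part also affects only the normalization. Consider the $SO(3)$ subgroup that fixes a point of $S^3$. Under it, $j_\sigma$ is a scalar, while the spatial current drops out of the spin sum. Each chiral component of $T_{\mu\nu}$ is a single vector, so it has one reduced matrix element between two doublets. Parity relates the two chiral components. By $SO(4)$ invariance, these reduced matrix elements are the same at every point.

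All nontrivial dependence on $z$ therefore comes from $U$. The total charge vanishes, so we use the Green function with its zero mode removed. Since $\nabla^2(\vartheta\cot\vartheta)=-2$ away from the source,

$$
U(\vartheta)=\lambda\big(\vartheta\cot\vartheta+\tfrac12\big).\tag{4.3}
$$

This potential has zero mean and approaches $-\alpha_sC_F/(\pi-\vartheta)$ at the source. It is a one-body operator, so its first-order effect follows from the Dirac equation.

Write the upper and lower radial components as $(R\cos\varphi,\,R\sin\varphi)/\sin\vartheta$. For angular momentum $\frac12$, the massless radial equations are

$$
\varphi'=E-U-\frac{\sin2\varphi}{\sin\vartheta},\qquad \frac{R'}R=\frac{\cos2\varphi}{\sin\vartheta}.\tag{4.4}
$$

The free solution is $E=\frac32$, $\varphi=\vartheta/2$, $R=\sin\vartheta$. Its density is uniform, so $U$ does not shift $E$ at first order. Linearizing (4.4) gives

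$$
(\sin^2\vartheta\,\delta\varphi)'=-U\sin^2\vartheta=-\tfrac\lambda2(\vartheta\sin^2\vartheta)',\qquad(\delta\ln R)'=-2\,\delta\varphi .
$$

The homogeneous solution $\delta\varphi\propto1/\sin^2\vartheta$ is singular and must be discarded. Hence

$$
\varphi=\tfrac12(1-\lambda)\vartheta,\qquad R^2\propto\sin^2\vartheta\,(1+\lambda\vartheta^2).\tag{4.5}
$$

### 4.3 The three-point functions

Rotations about the source, parity and current conservation leave only two nonzero components:

$$
\langle j_\sigma\rangle\propto \frac{R^2}{\sin^2\vartheta},\qquad \langle T_{\sigma\vartheta}\rangle\propto \frac{R^2\sin2\varphi}{\sin^2\vartheta}.
$$

On returning to flat space, an operator of dimension $\Delta$ acquires a factor $(t^2/ab)^{\Delta/2}$. Let $(x\wedge z)_{\mu\nu}=x_\mu z_\nu-x_\nu z_\mu$, whose magnitude is $\sqrt{ab}\sin\vartheta$. Up to factors independent of $z$,

$$
\begin{aligned}
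\langle\mathcal O_\parallel\,j^\dagger_\mu(z)\rangle&\propto\frac{\partial_\mu\sigma}{ab}\,\big[1+\lambda\vartheta^2\big],\\
\langle\mathcal O_\perp T^\dagger_{\mu\nu}(z)\rangle&\propto\frac{(x\wedge z)_{\mu\nu}}{(ab)^{2+\lambda/4}}\big[1+\lambda(\vartheta^2-\vartheta\cot\vartheta)\big].
\end{aligned}\tag{4.6}
$$

To give both lines the same form, we take the curl of the first. For any $f(a,b)$,

$$
d(f\,d\sigma)=\frac{(a\partial_a+b\partial_b)f}{2ab}\,da\wedge db,\qquad da\wedge db\propto x\wedge z .
$$

The angle $\vartheta$ is homogeneous of degree zero in $(a,b,t^2)$, and

$$
I\equiv\frac{\partial\vartheta^2}{\partial t^2}=\frac{\vartheta}{\sqrt{ab}\sin\vartheta}=\int_0^1\frac{d\xi}{\xi a+\bar\xi b-\xi\bar\xi t^2}.\tag{4.7}
$$

It follows that $(a\partial_a+b\partial_b)\vartheta^2=-t^2I$ and $\vartheta\cot\vartheta=\frac12(a+b-t^2)I$.

On the OPE side, set $y=z-ux$. Both the curl of $x^\mu\langle j_\mu j^\dagger\rangle$ and $x^\mu\partial^\nu\langle T_{\mu\nu}T^\dagger\rangle$ are nonzero multiples of $x\wedge y/(y^2)^{\Delta+1}$. Eq. (4.1) thus becomes

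$$
N_i\,\frac{r_i\;x\wedge z}{(ab)^{n_i/2}}=\int_0^1du\,\Phi_i\big(u,\tfrac14t^2\partial^2\big)\frac{x\wedge y}{(y^2)^{n_i}},\qquad i=\parallel,\perp,\tag{4.8}
$$

where $n_\parallel=4$, $n_\perp=4+\lambda/2$ and

$$
r_\parallel=1+\lambda\big(\vartheta^2+\tfrac12t^2I\big),\qquad r_\perp=r_\parallel+\lambda\big[1-\tfrac12(a+b)I\big].\tag{4.9}
$$

Since $r_i\to1$ as $x\to0$, the constant $N_i=\int du\,\Phi_i(u,0)$ is the Wilson coefficient of the lowest local operator. Appendix A gives

$$
N_\parallel=1+\lambda\big(\tfrac34L+\tfrac74\big),\qquad N_\perp=1+\lambda\big(L-\tfrac12\big).\tag{4.10}
$$

## 5 The light-cone sum rules to all twists

### 5.1 Summation of the meson mass corrections

Define

$$
\mathcal J_\nu(w)=\sum_{k\ge0}\frac{(-w)^k}{k!\,(\nu)_k},\qquad\text{so that}\quad\mathcal J_2(w)=\frac{J_1(2\sqrt w)}{\sqrt w}.
$$

Iterating $\partial^2[x\wedge y\,(y^2)^{-n}]=4n(n-2)\,x\wedge y\,(y^2)^{-n-1}$ gives

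$$
\frac{x\wedge y}{(y^2+\kappa t^2)^n}=\mathcal J_{n-2}\big(\tfrac14\kappa t^2\partial^2\big)\frac{x\wedge y}{(y^2)^n}.\tag{5.1}
$$

Because $x\wedge y=x\wedge z$, it suffices to write the left side of (4.8) as a superposition of such denominators. The solution is unique, since the functions $(x\cdot\partial)^j(t^2\partial^2)^k[x\wedge z/(z^2)^n]$ are linearly independent.

Introduce a parameter $\delta\in[0,u\bar u]$ and set

$$
\begin{gathered}
\kappa=u\bar u-\delta,\qquad P=(u-\delta)(\bar u-\delta)=\kappa+\delta^2,\qquad \ell=\ln\frac P{\delta^2},\qquad K=P\ell-\kappa,\\
D=ua+\bar ub-\delta t^2=y^2+\kappa t^2,\qquad D_0=D|_{\delta=0}.
\end{gathered}
$$

We combine $a$, $b$ and the denominator of (4.7) with Feynman parameters

$$
\alpha_1=u-\delta/\bar\xi,\qquad \alpha_2=\bar u-\delta/\xi,\qquad \alpha_3=\delta/(\xi\bar\xi).
$$

The measure is $du\,d\delta\,d\xi/(\xi\bar\xi)$, with $\delta/\bar u<\xi<1-\delta/u$. The integrals over $\xi$ are elementary:

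$$
\begin{aligned}
\frac I{a^2b^2}&=24\int du\,d\delta\,\frac A{D^5},& A&=\int\frac{d\xi}{\xi\bar\xi}\,\alpha_1\alpha_2=(\kappa+2\delta^2)\ell-2\kappa,\\
\frac{(a+b)I}{a^2b^2}&=6\int du\,d\delta\,\frac B{D^4},& B&=\int\frac{d\xi}{\xi\bar\xi}(\alpha_1+\alpha_2)=(1-2\delta)\frac KP .
\end{aligned}\tag{5.2}
$$

At fixed $a$ and $b$, the function $\vartheta^2$ continues analytically to $-\frac14\ln^2(a/b)$ at $t=0$. We obtain $\vartheta^2$ by integrating the first line of (5.2) over $t^2$. For $t^2I$ we use $4t^2D^{-5}=\partial_\delta(D^{-4}-D_0^{-4})$ and integrate by parts; the boundary terms vanish. Together,

$$
\frac{\vartheta^2+\frac12t^2I}{a^2b^2}=-\frac{\ln^2(a/b)}{4a^2b^2}+6\int du\,d\delta\,\Big(\frac A\delta-\frac{\partial_\delta A}2\Big)\Big(\frac1{D^4}-\frac1{D_0^4}\Big).\tag{5.3}
$$

Differentiation gives $\partial_\delta A=2\delta\ell-2\kappa/\delta-B$, and one integration by parts evaluates $\int B\,d\delta$. We find

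$$
\frac A\delta-\frac{\partial_\delta A}2=\frac K\delta+\frac B2,\qquad\int_0^{u\bar u}d\delta\,B=-u\bar u-u\ln u-\bar u\ln\bar u .\tag{5.4}
$$

The remaining terms follow by expanding

$$
\frac1{a^{\nu_1}b^{\nu_2}}=\frac{\Gamma(\nu_1+\nu_2)}{\Gamma(\nu_1)\Gamma(\nu_2)}\int_0^1du\,\frac{u^{\nu_1-1}\bar u^{\nu_2-1}}{D_0^{\nu_1+\nu_2}}\tag{5.5}
$$

around $\nu_1=\nu_2=2$:

$$
\begin{aligned}
\frac{\ln^2(a/b)}{a^2b^2}&=\int_0^1du\,\frac{6u\bar u\,\Xi(u)}{D_0^4},\qquad\Xi(u)=\ln^2\frac u{\bar u}+2-\frac{\pi^2}3,\\
\frac1{(ab)^{2+\lambda/4}}&=\int_0^1du\,\frac{6u\bar u\,\big[1+\frac\lambda4\big(\ln u\bar u+\frac53\big)\big]}{D_0^{4+\lambda/2}}.
\end{aligned}\tag{5.6}
$$

Inserting (5.2)–(5.6) into (4.8) and applying (5.1) gives our main result:

$$
\boxed{\begin{aligned}
\Phi_i(u,\zeta)={}&6u\bar u\,[1+\lambda c_i(u)]\,\mathcal J_{n_i-2}(u\bar u\zeta)\\
&+6\lambda\int_0^{u\bar u}d\delta\;W_i\,\big[\mathcal J_2(\kappa\zeta)-\mathcal J_2(u\bar u\zeta)\big],
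\end{aligned}}\tag{5.7}
$$

with

$$
\begin{aligned}
c_\parallel&=\frac34L+\frac74-\frac{\Xi}4,& W_\parallel&=\frac K\delta+\frac B2,\\
c_\perp&=L+\frac{17}{12}-\frac\Xi4+\frac{\ln u\bar u}4+\frac{\ln u}{2\bar u}+\frac{\ln\bar u}{2u},& W_\perp&=\frac K\delta .
\end{aligned}\tag{5.8}
$$

The integrand has only a logarithmic singularity at $\delta=0$. Both functions are entire in $\zeta$.

### 5.2 The sum rule for the static coupling

At $u=\frac12$, put $\delta=\eta/2$ and $w=m_V^2t^2/16$, and define

$$
\chi(\eta)=4K=2\bar\eta^2\ln\frac{\bar\eta}\eta-(1-2\eta),\qquad \Delta\mathcal J=\mathcal J_2\big((1-2\eta)w\big)-\mathcal J_2(w).
$$

Then

$$
\begin{aligned}
\tfrac23\Phi_\parallel&=(1+\lambda k_2)\,\mathcal J_2(w)+\lambda\int_0^{1/2}\frac{d\eta}{\eta\bar\eta}\,\chi\,\Delta\mathcal J,\\
\tfrac23\Phi_\perp&=(1+\lambda k_3)\,\mathcal J_{2+\lambda/2}(w)+\lambda\int_0^{1/2}\frac{d\eta}{\eta}\,\chi\,\Delta\mathcal J,
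\end{aligned}\tag{5.9}
$$

where $k_2=c_\parallel(\frac12)$ and $k_3=c_\perp(\frac12)$.

On expanding in $w$, each LO term of twist $n$ is multiplied by a factor $1+\lambda k_n$. The integrals of $\chi/\bar\eta$, $\chi$ and $\bar\eta\chi$ over $[0,\frac12]$ equal $2\ln2-\frac12$, $\frac23\ln2+\frac13$ and $\frac12\ln2+\frac38$. They give

$$
\begin{aligned}
k_2&=\tfrac34L+\tfrac54+\tfrac{\pi^2}{12},& k_3&=L+\tfrac{11}{12}+\tfrac{\pi^2}{12}-\tfrac52\ln2,\\
k_4&=k_2+1-4\ln2,& k_5&=k_3-\tfrac{11}{12}-\tfrac43\ln2,\\
k_6&=k_2-\tfrac43-\tfrac83\ln2,& k_7&=k_3-\tfrac{23}{12}-2\ln2 .
\end{aligned}\tag{5.10}
$$

We now add the other families at LO, using the DAs in appendix C of [4]. At twist four we keep only the parameter $\zeta_4^\parallel$. The additions to the two lines of (5.9) are $\Delta_\parallel-\frac53\zeta_4^\parallel w$ and $\Delta_\perp$, respectively, where

$$
\Delta_\parallel=-\tfrac32a_2^\parallel+\lambda(\bar k_2-k_2),\qquad
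\Delta_\perp=-\tfrac14a_2^\perp-\tfrac5{12}\omega_3^\perp+\lambda(\bar k_3-k_3).\tag{5.11}
$$

The $O(\lambda)$ terms are needed because $\overline{\rm MS}$ operators differ from conformal primaries by a finite renormalization. They involve the corrections for DAs that are asymptotic in the $\overline{\rm MS}$ scheme, derived in appendix A:

$$
\bar k_2=\tfrac34L+\tfrac34+\tfrac{\pi^2}6,\qquad\bar k_3=L+\tfrac{\pi^2}6-2\ln2 .\tag{5.12}
$$

It remains to find the continuum density. For $\omega>0$ and integer $n\ge0$, the inverse Laplace transform acts as

$$
\frac1t\to1,\qquad\frac Lt\to2\ln\frac\mu{2\omega},\qquad t^n\to0,\qquad t^nL\to-\frac{2(-1)^nn!}{\omega^{n+1}} .
$$

Applied to $L\mathcal J_2(w)$, these rules produce the generating series of the Catalan numbers. For $\omega>m_V/2$ it sums to $-4/\Omega$, where $\Omega=\omega+\sqrt{\omega^2+m_V^2/4}$. Division by $t$ corresponds to integration over $\omega$, so $L\mathcal J_2/t\to2\ln(\mu/\Omega)+m_V^2/(4\Omega^2)$. Hence

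$$
\rho(\omega)=3f_V^\parallel m_V\Big[1+\Delta_\parallel+\lambda\Big(\frac32\ln\frac\mu\Omega+\frac{3m_V^2}{16\Omega^2}+\frac54+\frac{\pi^2}{12}\Big)\Big]-\frac{6\lambda f_V^\perp m_V^2}{\Omega}.\tag{5.13}
$$

Eqs. (3.4), (3.5) and (5.9)–(5.13) specify the sum rule.

### 5.3 Scale independence and further checks

**Scale independence.** We have $dL/d\ln\mu=2$ and $d\ln f_V^\perp/d\ln\mu=-\lambda/2$. Each twist of both families therefore satisfies $d\ln G/d\ln\mu=\frac32\lambda$. This equals $d\ln\hat f^2/d\ln\mu$, so their contribution to $\hat g$ is scale independent up to $O(\alpha_s^2)$.

**Ward identity.** The discontinuity in $p^2$ of the vector three-point function, divided by $p^2$, is proportional to $(1+\frac34\lambda)\Phi_\parallel$. The prefactor is the usual correction to the vector spectral function. Integrating over $p^2$ gives the three-point function at $p^2=0$, which the Ward identity equates to the two-point function. Using

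$$
\int_0^\infty dw\,\mathcal J_2(w)=1,\qquad\int_0^{1/2}d\eta\,\frac{2\chi}{\bar\eta(1-2\eta)}=\frac{\pi^2}4,
$$

eq. (5.9) predicts the radiative factor

$$
1+\lambda\Big(k_2+\frac{\pi^2}4+\frac34\Big)=1+\lambda\Big(\frac34L+2+\frac{\pi^2}3\Big).\tag{5.14}
$$

This is exactly the factor in the perturbative part of (3.6) at $\omega_0\to\infty$. Eq. (3.6) was not used in the derivation, and the test involves the full dependence on $m_V$. It also agrees with the Coulomb interpretation of the large $\pi^2$ term [15].

**Tensor normalization.** At $\vartheta=0$, the factor multiplying the second line of (4.6) is fixed by the local limit of $\bar q_1(x)\sigma_{\mu\nu}[x,0]q_2(0)$. That coefficient is $1+\lambda(L+1)$ [18]. The bracket in (4.6) tends to $1-\lambda$. The divergence of $\langle TT^\dagger\rangle$ is proportional to $\Delta-2=1+\lambda/2$. Thus

$$
N_\perp=\frac{[1+\lambda(L+1)](1-\lambda)}{1+\lambda/2}=1+\lambda\big(L-\tfrac12\big),
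$$

in agreement with the diagrammatic result (4.10).

**Twist two.** Müller found that the $C_F$ correction to the asymptotic $\overline{\rm MS}$ eigenfunction is $6u\bar u\,\frac\lambda4\Xi(u)$ [19]. This requires $k_2-\bar k_2=\frac14\Xi(\frac12)$, which (5.10) and (5.12) satisfy.

For transverse heavy-light vector currents, the squared matching coefficient is $1-\lambda(d+1)$. Combined with $\bar k_2$, it gives the relative correction

$$
\lambda\Big[-\frac32\ln\frac{2\omega}{m_Q}-\frac54+\frac{\pi^2}6\Big]
$$

to the spectral density. This agrees with the threshold limit of eq. (36) of [5].

For pseudoscalar currents the matching factor is $1+\lambda d$, and the rational constant becomes $\frac74$. The function $g(\sigma)$ printed in [4] has the same logarithms and $\pi^2$ term as ours, but gives $\frac54$. We have not located the origin of this difference. The checks above support $\frac74$.

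### 5.4 Matching onto the finite-mass sum rule

Let $\mathcal F_n$, with $n\ge3$, be the LO twist-$n$ contribution of the two families to the sum rule of [4]. By (3.4), its NLO form at leading power is $C^2(1+\lambda k_n)\mathcal F_n(m_{\rm pole})$. In terms of the $\overline{\rm MS}$ mass, the correction is therefore

$$
\mathcal F_n\ \to\ \Big[1+\lambda(k_n-d)+\lambda d\,m_Q\frac\partial{\partial m_Q}\Big]\mathcal F_n .\tag{5.15}
$$

Here $t=2m_Q/M^2$, and the continuum is subtracted at $\omega_0=(s_0-m_Q^2)/(2m_Q)$.

The derivative term cancels the running of $m_Q$. The combination $k_n-d$ is independent of $\mu$ for even $n$, and it cancels the running of $f_V^\perp$ for odd $n$. Eq. (5.15) is thus scale independent at $O(\alpha_s)$ for any $m_Q$. Its finite one-loop part is exact at leading power.

## 6 Numerical analysis

We use the ratio $\hat g=S_3/S_2$, in which $\bar\Lambda$ and $\hat f$ cancel. At $\mu=1$ GeV we take $\lambda=0.20$, corresponding to $\alpha_s=0.47$. The $\rho$ meson parameters are [20]

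$$
\begin{gathered}
m_\rho=775\ {\rm MeV},\qquad f_\rho^\parallel=216\ {\rm MeV},\qquad f_\rho^\perp=165\ {\rm MeV},\\
a_2^\parallel=0.15,\qquad a_2^\perp=0.14,\qquad\omega_3^\perp=0.55,\qquad\zeta_4^\parallel=0.07 .
\end{gathered}
$$

From [16] we adopt $\langle\bar qq\rangle=-(240\ {\rm MeV})^3$, $m_0^2=0.8\ {\rm GeV}^2$, and the window $\tau=0.3$–$0.6$ GeV, $\omega_0=0.8$–$1.0$ GeV. The numbers below are direct evaluations of the formulas. The coefficients in (5.10) suffice at the accuracy shown.

**Table 1.** Contributions to $S_3$ in GeV$^3$ at $\tau=0.45$ GeV and $\omega_0=0.9$ GeV.

| Contribution | LO | $O(\alpha_s)$ |
|---|---|---|
| twist 2 | 0.195 | 0.136 |
| twist 3 | 0.149 | 0.044 |
| twists 4, 6, … | −0.020 | −0.005 |
| twists 5, 7, … | −0.013 | 0.001 |
| other families, including scheme conversion | −0.068 | not calculated |

The one-loop correction raises the twist-three term by about 30%. The one-loop terms beyond twist two make up about 9% of $S_3$.

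**Table 2.** Results at the centre and corners of the window, and at a large Borel parameter.

| $\tau$ [GeV] | $\omega_0$ [GeV] | $S_3$ [GeV$^3$] | $S_2$ [GeV$^3$] | $\hat g$ | $\beta$ |
|---|---|---|---|---|---|
| **0.45** | **0.9** | **0.418** | **0.0589** | **7.1** | **0.86** |
| 0.6 | 1.0 | 0.478 | 0.0909 | 5.3 | 0.64 |
| 0.6 | 0.8 | 0.457 | 0.0654 | 7.0 | 0.85 |
| 0.3 | 1.0 | 0.335 | 0.0367 | 9.1 | 1.11 |
| 0.3 | 0.8 | 0.330 | 0.0310 | 10.7 | 1.30 |
| 2.0 | 1.0 | 0.645 | 0.186 | 3.5 | 0.42 |

We obtain

$$
\beta=0.86^{+0.44}_{-0.22}\pm0.07 .\tag{6.1}
$$

The first range spans the corners of the window. The second comes from varying the contribution of the other families by 50%. This is not a full error analysis. The result is compatible with VMD and with [5,7], and it lies above the value of [4].

The Borel parameters of [4] correspond to $\tau\simeq1.8$–$1.9$ GeV. In that region our sum rule also gives a small coupling, as the last row of Table 2 shows. However, the ground state supplies only 2% of the two-point function there, compared with 42% at our central point. This is the reason to prefer the lower window. The coupling has no plateau in $\tau$, so the duality assumption remains the main uncertainty. Transitions to radial excitations [21] are a plausible cause.

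At finite mass, take the inputs of [4]: $\mu=3$ GeV, $\alpha_s=0.253$, $m_b=4.473$ GeV, $M^2=16\ {\rm GeV}^2$ and $s_0=37.5\ {\rm GeV}^2$. The asymptotic twist-three term is proportional to $m_b^3e^{-m_b^2/M^2}$. With $\overline{\rm MS}$ DAs, eq. (5.15) multiplies it by

$$
1+\lambda\Big[\bar k_3+2E_1(\omega_0t)+2d\Big(1-\frac{m_b^2}{M^2}\Big)\Big]\simeq1.13,\tag{6.2}
$$

where $E_1$ is the exponential integral. This moves $g_{BB\rho}$ from $3.68$ to about $3.8$. Since $\omega_0/m_b\simeq0.44$, power corrections to this shift may be comparable to the shift itself. For the same reason we quote no number for charm.

## 7 Conclusion

We have extended the NLO calculation of the $HHV$ sum rule from twist two to all twists, in the heavy-quark and chiral limits, for the contributions fixed by $f_V^\parallel$ and $f_V^\perp$. The result, eq. (5.7), is exact in $m_V$. It removes the one-loop scale dependence of these terms and gives a sum rule for $\beta$ free of heavy-quark mass logarithms.

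The new terms are of order 10%. They cannot by themselves account for the factor of two between the value of [4] and VMD. The choice of Borel window has an effect of that size, and the standard HQET window gives a value compatible with VMD.

The gain is in perturbative accuracy: the range in (6.1) is wider than the errors quoted in [4,5]. Narrowing it will require better control of excited states. On the perturbative side, the next steps are the higher-twist $\alpha_s/m_Q$ terms and the one-loop coefficients of the quark-gluon families.

## Appendix A: One-loop coefficients on the light cone

Let $O(\alpha_1,\alpha_2)=\bar q_1(\bar\alpha_1x)\Gamma q_2(\alpha_2x)$ be the $\overline{\rm MS}$ light-ray operator. In Feynman gauge, the diagrams with a gluon attached to the Wilson line do not depend on $\Gamma$. By eqs. (3.2)–(3.4) of [18], they give

$$
\begin{aligned}
&\lambda(L+1)\,O(0,0)\\
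&\quad-\frac\lambda2\int_0^1\frac{d\alpha}\alpha\big[(L+1)\bar\alpha+2\ln\alpha\big]\big[O(\alpha,0)+O(0,\alpha)-2O(0,0)\big].
\end{aligned}\tag{A.1}
$$

Each of these loops involves at most one quark momentum, so (A.1) also holds for non-collinear on-shell quarks. For $\Gamma=\not\!x$, the ladder diagram adds [18]

$$
\frac\lambda2(3-L)\int_0^1d\alpha_1\int_0^{\bar\alpha_1}d\alpha_2\,O(\alpha_1,\alpha_2).\tag{A.2}
$$

For $\Gamma=1$ we compute the ladder directly. Take on-shell momenta $k_1+k_2=p$ and gluon momentum $l$, and set $l_1=l+k_1$, $l_2=l-k_2$. Between the external spinors, in $4-2\epsilon$ dimensions,

$$
\gamma^\mu\not l_1\not l_2\gamma_\mu\to2l_1^2+2l_2^2-2p^2-2\epsilon\,l^2 .
$$

The $p^2$ term lies beyond twist three. Each remaining term cancels one factor of the denominator $l^2l_1^2l_2^2$. What is left is a Fourier-transformed bubble, equal to $-\frac\lambda4(1/\epsilon+L)$ times a Feynman parameter integral. After subtraction,

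$$
\frac\lambda2\int_0^1d\alpha\,\big\{O(\alpha,\bar\alpha)-L\,[O(\alpha,0)+O(0,\alpha)]\big\}.\tag{A.3}
$$

The local limit of (A.1) plus (A.3) is $\frac32\lambda$, which reproduces the condensate correction in (3.6).

**Normalization constants.** The local limit of (A.1) plus (A.2) is $\lambda(\frac34L+\frac74)$, which gives $N_\parallel$. For $N_\perp$ we need the term linear in the quark separation. The equations of motion identify it with $x^\mu\partial^\nu T_{\mu\nu}$. On this term, $O(\alpha_1,\alpha_2)$ acts as the factor $1-\alpha_1-\alpha_2$. Eq. (A.1) then gives $\lambda(\frac32L-\frac12)$ and (A.3) gives $-\frac\lambda2L$. Their sum proves (4.10).

**Asymptotic DAs at $u=\frac12$.** For a DA equal to $6u\bar u$, both $O(\alpha,0)$ and $O(0,\alpha)$ act as a factor $X(\alpha)$. It vanishes for $\alpha>\frac12$. Its form for $\alpha<\frac12$ and the required integrals are:

| $\Gamma$ | $X(\alpha)$ | $\int_0^1d\alpha\,\frac{\bar\alpha}\alpha(X-1)$ | $\int_0^1d\alpha\,\frac{\ln\alpha}\alpha(X-1)$ |
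|---|---|---|---|
| $\not\!x$ | $(1-2\alpha)/\bar\alpha^3$ | $0$ | $\frac12-\frac{\pi^2}{12}$ |
| $1$ | $(1-2\alpha)/\bar\alpha^2$ | $1-2\ln2$ | $2\ln2-\frac{\pi^2}{12}$ |

The integral operator in (A.2) has eigenvalue $\frac12$ on $6u\bar u$. In (A.3), $\int X\,d\alpha=2\ln2-1$, and the local scalar $O(\alpha,\bar\alpha)$ has no vector meson matrix element. Substitution gives (5.12).
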